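# The massive modular Hamiltonian of a ball is a bounded perturbation of the conformal one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Morsella characterized quasi-free isomorphisms by a Hilbert–Schmidt condition on a difference of square roots. They also showed that, in space dimensions 2 and 3, the resolvents of the massive and massless modular operators of a ball differ by a Hilbert–Schmidt operator. We prove that in every dimension $d\ge2$ the modular Hamiltonians themselves have the same domain and differ by a bounded operator. Its norm has exact order $m$ for small $m$, and we compute it modulo compact operators on each partial wave. We also make the isomorphism criterion linear and quantitative, and obtain the sharp Schatten class and the sharp small-mass rates.

## 1. Introduction

### Setting

Let $d\ge2$, let $B\subset\mathbb R^d$ be the open unit ball, $r$ the radial coordinate, and $\omega_m=(m^2-\Delta)^{1/2}$. For $x=(f,g)\in\mathcal D:=C_c^\infty(B,\mathbb C)^2$ put
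$$V_mx=\omega_m^{-1/2}f+\omega_m^{1/2}g,\qquad \Pi x=(f,-g).$$
The closure $K_m$ of $\{V_m(f,g): f\text{ real},\ g\text{ imaginary}\}$ is the local standard subspace of the Klein–Gordon field. Let $\delta_m$ be its modular operator. The squared graph norm of $V_mx$ for the Tomita operator is
$$N_m(x)=\|V_mx\|^2+\|V_m\Pi x\|^2=2\|\omega_m^{-1/2}f\|^2+2\|\omega_m^{1/2}g\|^2 .$$

These norms are equivalent, uniformly for bounded $m$ [FG, Prop. A.2]. So all the spaces $K_m+iK_m$ are identified with one completion $\mathcal K$ of $\mathcal D$, to which we give the scalar product of $N_0$. The mass-changing symplectomorphism $Q:K_0\to K_m$ becomes the identity, and $N_m(x)=\langle x,Gx\rangle$ with $G=Q^\dagger Q$. (In [CM], $Q$ goes the other way, which replaces $G$ by $G^{-1}$.)

The modular Hamiltonian $A_m=-\log\delta_m$ is the generator of the group $\delta_m^{-it}$ on $\mathcal K$. For $m=0$ this group acts by conformal transformations of the double cone [HL]. It therefore preserves $\mathcal D$, which is a core for $A_0$. On $\mathcal D$, by [LM],
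$$A_0(f,g)=\pi(Lg,Mf),\qquad M=1-r^2,\quad L=-\nabla\cdot(1-r^2)\nabla+d-1. \tag{1}$$

A *partial wave* is the subspace $\mathcal K^h\subset\mathcal K$ of pairs of radial multiples of a fixed homogeneous harmonic polynomial $h$.

### Previous results

Building on Araki and Yamagami [AY2], Conti and Morsella proved the following; see also [Lo].

**Criterion** [CM, Thm. 2.5]. *Let $Q:K_1\to K_2$ be a symplectomorphism of standard subspaces. On $K_1+iK_1$ with the graph norm, put $S=(1+\delta_1)^{-1}$ and, for bounded $Q$, $S'=S+\frac12(Q^\dagger Q-1)\ge0$. Then $Q$ induces an isomorphism of the second quantization von Neumann algebras if and only if $Q$ is bounded and $S'^{1/2}-S^{1/2}$ is Hilbert–Schmidt.*

Caminiti, Capeccia and Sorce [CCS] reproved and extended the Araki–Yamagami theorem. They remove the square roots in special cases, such as a pure reference state.

For the ball in $d=2,3$, [CM, Thms. 3.3, 3.4] show that $G-1$ and the differences of the resolvents of $\delta_m$ and $\delta_0$ are Hilbert–Schmidt, with norms tending to $0$ as $m\to0$. They leave open a direct verification of the criterion, whose conclusion is a theorem of Eckmann and Fröhlich [EF]. Strong continuity of $\delta_m^{it}$ in $m$ is due to Figliolini and Guido [FG].

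Behind these results is the old conjecture that $A_m-A_0$ is a pseudodifferential operator of lower order [SW, Sa]. The version with order zero is called Fredenhagen's conjecture in the 2010 preprint [BM], which announced a proof. That argument rests on the massive vacuum being a KMS state for the geometric flow on the null boundary. The introduction of [NL] states the contrary, and the later papers [BCM, CM] treat the massive problem as open.

Recent work on $A_m$ includes the following.

- A mass-independent upper bound for one block of $A_m$ [Bek].
- Numerical evidence that this block is at least close to a mass-dependent multiplication operator [BCM].
- For $d=1$, a construction of the modular eigenfunctions by Arias and Fondevila [AF]. Their formal WKB expansion, which has no remainder bounds, gives the one-dimensional analogue of the leading term in Theorem 1(b).

### New results

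Fix $m_0>0$. Unless stated otherwise, $0<m\le m_0$ and constants depend only on $d$ and $m_0$. We write $\equiv$ for equality modulo compact operators.

**Theorem 1.** *Let $d\ge2$.*

*(a) $D(A_m)=D(A_0)$, and $A_m-A_0$ extends to a bounded operator on $\mathcal K$ with*
$$\pi m\le\|A_m-A_0\|\le Cm .$$

*(b) On every partial wave,*
$$A_m-A_0\equiv\pi m\,\tanh(A_0/2)\,(1-r^2),$$
*where $1-r^2$ multiplies both components. The essential norm of this operator is exactly $\pi m$.*

*(c) $\|\delta_m^{it}-\delta_0^{it}\|\le Cm|t|$ for all real $t$.*

*(d) The block of $A_m$ mapping $f$ to $g$, which is $\pi(1-r^2)$ for $m=0$, is not a multiplication operator, even on a single partial wave.*

Thus $A_m-A_0$ has order exactly zero as an operator on the Sobolev space $\mathcal K$, up to the boundary of the ball. We do not claim that it has a pseudodifferential symbol, or that the remainders in (b) sum to a compact operator over all partial waves.

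The next theorem replaces the criterion by a condition linear in $Q^\dagger Q-1$.

**Theorem 2.** *In the setting of the Criterion, $Q$ induces an isomorphism if and only if it is bounded and*
$$\tfrac12(Q^\dagger Q-1)=S^{1/2}X+X^*S^{1/2}+Y \tag{2}$$
*with $X$ Hilbert–Schmidt and $Y$ trace class. If $\kappa$ is the infimum of $\|X\|_{\rm HS}^2+\|Y\|_{\rm tr}$ over such decompositions, then*
$$\kappa/2\le\|S'^{1/2}-S^{1/2}\|_{\rm HS}^2\le6\kappa .$$

For the ball this gives sharp forms of [CM, Thms. 3.3, 3.4] and the missing verification. Put
$$\eta=m^2\int_0^1\frac{p^{d-2}\,dp}{p^2+m^2}.$$
Then $cm^2\le\eta\le\pi m/2$. As $m\to0$, $\eta\asymp m$ for $d=2$ and $\eta\asymp m^2\log(1/m)$ for $d=3$.

**Theorem 3.** *Consider $Q:K_0\to K_m$.*

*(a) For $d\ge2$ and fixed $m$, the singular values satisfy $s_n(G-1)\asymp n^{-2/d}$. So $G-1$ is never trace class, and is Hilbert–Schmidt exactly when $d\le3$. For $\zeta\notin[0,\infty)$, the singular values of $(\delta_m-\zeta)^{-1}-(\delta_0-\zeta)^{-1}$ are $O(n^{-2/d})$.*

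*(b) For $d=2,3$,*
$$\|S'^{1/2}-S^{1/2}\|_{\rm HS}\asymp\|G-1\|_{\rm HS}\asymp\eta,$$
*and the resolvent differences have Hilbert–Schmidt norm $O_\zeta(\eta)$.*

The proof of Theorem 1 goes as follows. On a partial wave, the massive two-point function is a weighted norm on entire functions. It lies between two translates of the massless one. Operator monotonicity of the logarithm then reduces the problem to bounding $\log(T^*ST)-\log S$. We show that two bounded commutators of $T$ with $A_0$ suffice for this.

## 2. Preliminaries

Write $A=A_0$, $S_m=(1+\delta_m)^{-1}=(1+e^{-A_m})^{-1}$ and $S=S_0$. Then $V_0^*V_0=S$ and $V_m^*V_m=GS_m=S'$. Indeed $\|V_mx\|^2-\|V_m\Pi x\|^2$ does not depend on $m$, so that
$$S'=S+\tfrac12(G-1),\qquad \Pi S\Pi=1-S,\qquad\Pi S'\Pi=G-S',\qquad \Pi G=G\Pi. \tag{3}$$
Also $V_0=US^{1/2}$, where $U:\mathcal K\to L^2(\mathbb R^d)$ is unitary and $UAU^*=-\log\delta_0$.

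For a self-adjoint operator $A$, let $C^2(A)$ be the set of bounded $X$ such that $[A,X]$ and $[A,[A,X]]$, defined as forms on a core, are bounded. Its elements preserve $D(A)$. With the norm
$$\|X\|_{C^2}=\|X\|+\|[A,X]\|+\tfrac12\|[A,[A,X]]\|$$
it is an inverse-closed Banach $*$-algebra [ABG, Chs. 5, 6]. If $X\in C^2(A)$ is compact, so is $[A,X]$, because $e^{isA}Xe^{-isA}$ is norm differentiable.

**Lemma 4.** *$G-1$ is compact, and $\|G^{\pm1/2}-1\|_{C^2}\le C\eta$.*

*Proof.* Put $\|x\|_{(s)}=\|f\|_{H^{s-1/2}}+\|g\|_{H^{s+1/2}}$, so that $\|x\|_{(0)}\asymp\|x\|$. We have
$$\langle x,(G-1)x'\rangle=2\int\Big[(\omega_m^{-1}-\omega_0^{-1})\overline{\hat f}\hat f'+(\omega_m-\omega_0)\overline{\hat g}\hat g'\Big]dp, \tag{4}$$
where
$$\omega_0^{-1}-\omega_m^{-1}\asymp \frac{m^2}{|p|\,\omega_m^2},\qquad \omega_m-\omega_0\asymp \frac{m^2}{\omega_m}.$$
The integrals of these two weights over $|p|\le1$ are $\asymp\eta$ and $O(m^2)$ respectively.

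Testing against a cut-off plane wave gives, for $f$ supported in $\overline B$,
$$|\hat f(p)|\le C_s(1+|p|)^{-s}\|f\|_{H^s}\qquad(s\in\mathbb R). \tag{5}$$
Using (5) for $|p|\le1$ and Cauchy–Schwarz for $|p|>1$, we get
$$|\langle x,(G-1)x'\rangle|\le C\eta\,\|x\|_{(-j)}\|x'\|_{(-k)}\qquad(j,k\in\mathbb N_0,\ j+k\le2). \tag{6}$$
Compactness follows from Rellich's theorem.

By (1), $\|Ax\|_{(s-1)}\le C_s\|x\|_{(s)}$ on $\mathcal D$. Hence the forms $\langle A^jx,(G-1)A^kx'\rangle$ with $j+k\le2$ are bounded by $C\eta$, and $\|G-1\|_{C^2}\le C\eta$. The spectrum of $G$ lies in a fixed compact subset of $(0,\infty)$, so the holomorphic functional calculus finishes the proof. ∎

## 3. The logarithm of $T^*ST$

In this section $A$ is any self-adjoint operator and $S=(1+e^{-A})^{-1}$. Put
$$\rho_\lambda=(1+e^{A-\lambda})^{-1},\qquad w_\lambda=(1+(A-\lambda)^2)^{-1/2}.$$
Call a norm-continuous family $I_\lambda$ *localized with constant $C_0$* if $I_\lambda=w_\lambda \tilde I_\lambda w_\lambda$ with $\|\tilde I_\lambda\|\le C_0$.

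If $Y_\lambda$ is norm continuous and $Y_\lambda$, $[A,Y_\lambda]$ are uniformly bounded, then $Y_\lambda I_\lambda$ and $I_\lambda Y_\lambda$ are again localized. This follows from
$$(A-\lambda+i)Y(A-\lambda+i)^{-1}=Y+[A,Y](A-\lambda+i)^{-1}. \tag{7}$$

**Lemma 5.** *There is an absolute constant $c$ with the following properties.*

*(a) Suppose $I_\lambda$ is localized with constant $C_0$ and $\|I_\lambda\|\le\epsilon$ on an interval $\Omega$. Then $\int_\Omega I_\lambda d\lambda$ converges weakly, with norm at most $c\,C_0^{3/4}\epsilon^{1/4}$. One may always take $\epsilon=C_0$. If each $I_\lambda$ is compact and $\|I_\lambda\|\to0$ as $|\lambda|\to\infty$ in $\Omega$, the integral is compact.*

*(b) For $X\in C^2(A)$, the families $\rho_\lambda X(1-\rho_\lambda)$, $(1-\rho_\lambda)X\rho_\lambda$ and their difference $[\rho_\lambda,X]$ are localized with constant $c\|X\|_{C^2}$.*

*Proof.* (a) The three lines theorem gives $\|w_\lambda^{1/4}\tilde I_\lambda w_\lambda^{1/4}\|\le C_0^{3/4}\epsilon^{1/4}$. Therefore
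$$|\langle x,I_\lambda y\rangle|\le C_0^{3/4}\epsilon^{1/4}\|w_\lambda^{3/4}x\|\,\|w_\lambda^{3/4}y\|.$$
Now use Cauchy–Schwarz and $\int\|w_\lambda^{3/4}x\|^2d\lambda=\|x\|^2\int(1+s^2)^{-3/4}ds$. The last assertion follows by applying the bound to the tails.

(b) We may take $\lambda=0$, and by taking adjoints it suffices to treat $\rho X(1-\rho)$. Let $E_+$ and $E_-$ be the spectral projections of $A$ for $[0,\infty)$ and $(-\infty,0)$.

The operators $w^{-2}\rho E_+$ and $w^{-2}(1-\rho)E_-$ are bounded, and so are $w^{\pm1}Xw^{\mp1}$ by (7). This handles $\rho E_+X(1-\rho)$ and $\rho E_-XE_-(1-\rho)$.

It remains to bound $\Theta Y\Theta$, where $Y=E_-XE_+$ and $\Theta=1+|A|$. We have $\Theta Y+Y\Theta=2Y-[A,Y]$. So the second derivative of $e^{-s\Theta}Ye^{-s\Theta}$ is $e^{-s\Theta}Y_2e^{-s\Theta}$, with $Y_2=4Y-4[A,Y]+[A,[A,Y]]$. Hence
$$Y=\int_0^\infty s\,e^{-s\Theta}Y_2e^{-s\Theta}\,ds .$$
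Since $\int_0^\infty s\|\Theta e^{-s\Theta}x\|^2ds=\frac14\|x\|^2$, we get $\|\Theta Y\Theta\|\le\frac14\|Y_2\|$. ∎

**Proposition 6.** *Let $T\in C^2(A)$ be invertible, and put $\Lambda_\epsilon(T)=\log(T^*ST+\epsilon)-\log(S+\epsilon)$ for $\epsilon>0$.*

*(a) $\|\Lambda_\epsilon(T)\|\le C\|T-1\|_{C^2}$, where $C$ depends only on a bound for $\|T\|_{C^2}+\|T^{-1}\|$. The weak limit $\Lambda(T)$ as $\epsilon\to0$ exists.*

*(b) If $T^*T\equiv1$ and $T^*ST\equiv S$, then $\Lambda(T)\equiv(1-S)T^{-1}[A,T]$.*

*(c) Let $X\ge0$ be bounded, with $S^{1/2}XS^{1/2}$ compact and $\|w_\lambda Xw_\lambda\|\to0$ as $\lambda\to-\infty$. Then there is a compact operator $\mathcal C$ such that, for all $\epsilon>0$,*
$$\log\big(T^*(S+S^{1/2}XS^{1/2})T+\epsilon\big)\le\log(T^*ST+\epsilon)+\mathcal C .$$

*Proof.* Put $P=(TT^*)^{-1}$. Parametrize $t\in(0,\infty)$ by $\lambda\in(-\infty,0)$ through $e^\lambda=t/(1+t)$. Then $dt=t(1+t)\,d\lambda$, and
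$$\frac{S}{S+t}=\frac{1-\rho_\lambda}{1+t},\qquad R_\lambda:=\frac t{S+t}=\rho_\lambda+e^\lambda(1-\rho_\lambda). \tag{8}$$
Let
$$J_\lambda=(S+tP)^{-1}(S+t)=1-t(S+tP)^{-1}(P-1).$$
Its norm is at most $1+\|P^{-1}\|\|P-1\|$, and its inverse is $1+R_\lambda(P-1)$. So $[A,J_\lambda]=-J_\lambda R_\lambda[A,P]J_\lambda$ is also uniformly bounded.

(a) We have $(T^*ST+t)^{-1}=T^{-1}(S+tP)^{-1}PT$ and
$$(S+tP)^{-1}P-(S+t)^{-1}=(S+tP)^{-1}(P-1)S(S+t)^{-1}.$$
Insert these identities and (8) into $\Lambda_\epsilon(T)=\int_\epsilon^\infty[(S+t)^{-1}-(T^*ST+t)^{-1}]\,dt$. The result is
$$\Lambda_\epsilon(T)=-T^{-1}\int_{\log\frac{\epsilon}{1+\epsilon}}^0\Big\{J_\lambda\rho_\lambda(P-1)(1-\rho_\lambda)T+e^\lambda J_\lambda(1-\rho_\lambda)(P-1)(1-\rho_\lambda)T+[\rho_\lambda,T-1]\Big\}d\lambda. \tag{9}$$
Note that $\|P-1\|_{C^2}\le C\|T-1\|_{C^2}$. By Lemma 5(b), the first and third terms are localized with constant $C\|T-1\|_{C^2}$. The second has norm at most $Ce^\lambda\|T-1\|$. Lemma 5(a) gives the claim.

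(b) Now $P-1$ and $[S,T]$ are compact. As $\lambda\to-\infty$, $\rho_\lambda\to0$ strongly, so $\|\rho_\lambda(P-1)\|\to0$. The first two terms in (9) therefore have compact integrals. Thus $\Lambda(T)\equiv-T^{-1}\Gamma_-$, where
$$\Gamma_\pm=\int_{\pm\lambda>0}[\rho_\lambda,T]\,d\lambda .$$

The operator $\int_{-n}^n(\rho_\lambda-\frac12)\,d\lambda$ is a function of $A$ that is bounded by $|A|$ and tends pointwise to $-A$. Hence $\Gamma_-+\Gamma_+=-[A,T]$.

Each $[\rho_\lambda,T]$ is compact, since $\rho_\lambda$ is a continuous function of $S$. Moreover $\|Sw_\lambda\|\to0$ as $\lambda\to-\infty$, and $\|(1-S)w_\lambda\|\to0$ as $\lambda\to+\infty$. By Lemma 5(a), $S\Gamma_-$ and $(1-S)\Gamma_+$ are compact. So $\Gamma_-\equiv-(1-S)[A,T]$, which proves (b).

(c) For $Y,Y'\ge0$ one has $(Y+t)^{-1}-(Y+Y'+t)^{-1}\le(Y+t)^{-1}Y'(Y+t)^{-1}$. Also $(T^*ST+t)^{-1}T^*=T^{-1}J_\lambda(S+t)^{-1}$. So the required inequality holds with
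$$\mathcal C=T^{-1}\Big(\int_{-\infty}^0J_\lambda k_\lambda Xk_\lambda J_\lambda^*\,d\lambda\Big)(T^{-1})^*,\qquad k_\lambda=\frac{\sqrt{t(1+t)}\,S^{1/2}}{S+t},$$
provided the integral converges. Its integrand is compact and uniformly bounded.

By (8), $k_\lambda^2=\rho_\lambda(1-\rho_\lambda)+e^\lambda(1-\rho_\lambda)^2$. Hence $\|k_\lambda-k^0_\lambda\|\le e^{\lambda/2}$, where $k_\lambda^0=(\rho_\lambda(1-\rho_\lambda))^{1/2}\le cw_\lambda$. Replacing $k_\lambda$ by $k_\lambda^0$ thus makes a norm-integrable error. The family $J_\lambda k_\lambda^0Xk_\lambda^0J_\lambda^*$ is localized and tends to $0$ in norm. By Lemma 5(a) the improper integral converges in norm, so $\mathcal C$ is compact. ∎

## 4. Partial waves as spaces of entire functions

An orthonormal basis of spherical harmonics gives $\mathcal K=\bigoplus_h\mathcal K^h$. The projections are weighted averages of rotations. They preserve $\mathcal D$ and commute with $G$, $S$, $S'$ and $\Pi$.

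Fix $h$ of degree $\ell$, normalized on the unit sphere, and put $\nu=\ell+(d-2)/2\in\frac12\mathbb N_0$. Let $\mathcal E$ be the space of Fourier transforms of functions in $C_c^\infty(-1,1)$. For $x\in\mathcal D\cap\mathcal K^h$ write
$$\hat f(p)=a(|p|^2)h(p),\qquad \hat g(p)=b(|p|^2)h(p),\qquad F(z)=a(z^2)+z\,b(z^2).$$
By the Paley–Wiener theorem, $x\mapsto F$ is a bijection onto $\mathcal E$. (In one direction, restrict to a line on which $h\not\equiv0$. In the other, use $|\operatorname{Im}\sqrt{p\cdot p}|\le|\operatorname{Im}p|$.) For $m=0$, reducing partial waves to fields on the time axis is a familiar device [BDL].

Let $\partial=d/dz$ and $u=z^2$, and let $Z=d/du$ act on $a$ and $b$ separately. The operators $\partial$ and $Z$ preserve $\mathcal E$. So do the translations
$$e^{c\partial}F(z)=F(z+c),\qquad e^{-m^2Z}F(z)=a(z^2-m^2)+z\,b(z^2-m^2).$$
Put $\|F\|_{[\alpha]}^2=\int_{\mathbb R}|F|^2|z|^{2\alpha}dz$. The substitution $z=\omega_m(p)$ gives
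$$\|x\|=\|F\|_{[\nu]},\qquad\langle x,Sx\rangle=\int_0^\infty|F|^2z^{2\nu}dz,\qquad \langle x,S'x\rangle=\int_m^\infty|e^{-m^2Z}F|^2(z^2-m^2)^\nu dz. \tag{10}$$

In momentum space, $M=1+\Delta_p$ and $L=|p|^2(1+\Delta_p)+2p\cdot\nabla_p+d-1$. So $A(a,b)=\pi(Lb,Ma)$, with
$$M=1+4uZ^2+4(\nu+1)Z,\qquad L=u+4u^2Z^2+(4\nu+8)uZ+2\nu+1. \tag{11}$$
Since $z(a,b)=(ub,a)$ and $\partial(a,b)=(b+2uZb,\,2Za)$, this says that
$$A=\pi\big(z+z\partial^2+(2\nu+1)\partial\big),\qquad\text{and hence}\qquad[A,\partial]=-\pi(1+\partial^2). \tag{12}$$

**Lemma 7.** *On $\mathcal K^h$ we have $\|\partial\|\le1$. The operators $\partial$ and $Z$ belong to $C^2(A)$, with norms bounded independently of $\nu$.*

*Proof.* We first show that for $F\in\mathcal E$ and $\alpha\in\frac12\mathbb N_0$,
$$\|\partial F\|_{[\alpha]}\le\|F\|_{[\alpha]},\qquad(\alpha+\tfrac12)\|F\|_{[\alpha]}\le\|F\|_{[\alpha+1]},\qquad\|ZF\|_{[\alpha+1]}\le\tfrac12\|F\|_{[\alpha]}. \tag{13}$$
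By orthogonality we may treat even and odd $F$ separately.

On $\mathbb R^{2\alpha+1}$ consider $\phi(p)=F(|p|)$ if $F$ is even, and $\phi(p)=F(|p|)p_1/|p|$ if $F$ is odd. This is the Fourier transform of a function supported in the unit ball, so $\|\nabla\phi\|_{L^2}\le\|\phi\|_{L^2}$. Keeping only the radial derivative gives the first inequality.

The second follows from the first and Hardy's inequality $(\alpha+\frac12)\|F\|_{[\alpha]}\le\|\partial F\|_{[\alpha+1]}$. The third also follows from the first, because $ZF=\partial F/(2z)$ for even $F$ and $ZF=\frac12\partial(F/z)$ for odd $F$.

The claim for $\partial$ follows from (12) and (13), since $[A,\partial^2]=-2\pi\partial(1+\partial^2)$.

For $Z$, give the monomial $\nu^iu^jZ^k$ the weight $i+2j-k$. Since $[Z,u]=1$, a product of monomials is a combination of monomials whose weights are at most the sum of the weights. Suppose that $i+2j-k\le q$ and $\alpha,\alpha+q\in\{\nu,\nu+1\}$. By (13),
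$$\|\nu^iu^jZ^kF\|_{[\alpha]}=\nu^i\|Z^kF\|_{[\alpha+2j]}\le\frac{\nu^i\,\|Z^kF\|_{[\alpha+q+k]}}{(\nu+\frac12)^{k+q-2j}}\le C\|F\|_{[\alpha+q]}, \tag{14}$$
with $C$ independent of $\nu$.

As even functions of $z$, the components $a$ and $b$ carry the norms $\|\cdot\|_{[\nu]}$ and $\|\cdot\|_{[\nu+1]}$. By (14), a fixed matrix of polynomials in $\nu,u,Z$ is uniformly bounded on $\mathcal K^h$ if the weights of its entries are at most $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

Now $Z$, $M$ and $L$ have weights $-1$, $0$ and $2$. The commutators
$$M'=[Z,M]=4Z^2,\qquad L'=[Z,L]=1+8uZ^2+(4\nu+8)Z$$
have weights $-2$ and $0$. So the condition is met by $Z$ and by
$$[Z,A]=\pi\begin{pmatrix}0&L'\\M'&0\end{pmatrix},\qquad[A,[Z,A]]=\pi^2\begin{pmatrix}LM'-L'M&0\\0&ML'-M'L\end{pmatrix}.$$
This proves the lemma. ∎

**Lemma 8.** *On a fixed $\mathcal K^h$ the following hold.*

*(a) If $\psi$ is locally bounded and $\psi(z)=o(|z|^{2\nu})$ at infinity, the form $\int\psi|F|^2dz$ is compact.*

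*(b) $Z$ is compact. For real $c$, the operator $T=e^{c\partial}$ satisfies $T^*T\equiv1$ and $T^*ST\equiv S$.*

*(c) Identify $U\mathcal K^h$ with $L^2(\mathbb R_+,z^{2\nu}dz)$ so that $V_0F=F|_{\mathbb R_+}$, and let $\varphi(z)=(1+z)^{-1}$. Then $X=U^*\varphi U$ satisfies the hypotheses of Proposition 6(c).*

*Proof.* (a) Take a cutoff $\chi\in C_c^\infty(\mathbb R)$ and an integer $k\ge\nu$. Hardy's inequality, applied $k$ times, and (13) give
$$\|\chi F\|_{[0]}\le C\|\partial^k(\chi F)\|_{[k]}\le C_{\chi,\nu}\|F\|_{[\nu]}.$$
The same bound holds for $\chi\,\partial F$. So the unit ball of $\mathcal K^h$ is bounded in $H^1_{\rm loc}$, and Rellich's theorem gives (a).

(b) By (13), $Z$ is bounded from $\|\cdot\|_{[\nu]}$ to $\|\cdot\|_{[\nu+1]}$. The inclusion back is compact, by (a) with $\nu+1$ in place of $\nu$. For $T$, apply (a) to $|z-c|^{2\nu}-|z|^{2\nu}$ and to $1_{z>c}|z-c|^{2\nu}-1_{z>0}|z|^{2\nu}$.

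(c) The operator $S^{1/2}XS^{1/2}$ is the form $\int_0^\infty\varphi|F|^2z^{2\nu}dz$, which is compact by (a).

Let $\hat A=UAU^*$. The space $V_0\mathcal E$ is dense and invariant under $e^{is\hat A}$, so it is a core for $\hat A$. On it, $\hat A$ is given by (12).

The map $F\mapsto F(|y|^2)$ is a multiple of a unitary onto the radial functions in $L^2(\mathbb R^{4\nu+2})$. It sends this core to Schwartz functions, and it sends (12) to $\pi(|y|^2+\frac14\Delta_y)$. Thus $\hat A$ is a multiple of the radial part of the self-adjoint inverted harmonic oscillator.

By Mehler's formula, $e^{is\hat A}$ has a kernel that is jointly continuous in $(s,y,y')$ for $s\ne0$. Approximating $\varphi^{1/2}$ uniformly by compactly supported functions, we see that $\varphi^{1/2}e^{is\hat A}\varphi^{1/2}$ is norm continuous for $s\ne0$. Therefore
$$\|w_\lambda Xw_\lambda\|=\|X^{1/2}w_\lambda^2X^{1/2}\|=\frac12\Big\|\int e^{-|s|}e^{-is\lambda}\varphi^{1/2}e^{is\hat A}\varphi^{1/2}ds\Big\|,$$
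which tends to $0$ by the Riemann–Lebesgue lemma for Bochner integrals. ∎

## 5. Proof of Theorem 1

**Domain and upper bound.** Put $\tilde S=G^{1/2}S_mG^{-1/2}=G^{-1/2}S'G^{-1/2}$. This operator is self-adjoint on $\mathcal K$, and $\Pi\tilde S\Pi=1-\tilde S$ by (3). On $\mathcal K^h$ define
$$T_c=e^{c\partial}e^{-m^2Z}G^{-1/2},\qquad0\le c\le m .$$
The exponentials of the bounded operators $\partial$ and $Z$ are the translations of Section 4, by Taylor's formula. By Lemmas 4 and 7, $\|T_c^{\pm1}-1\|_{C^2}\le Cm$, uniformly in $h$.

We have the pointwise inequalities
$$1_{z>m}(z-m)^{2\nu}\le1_{z>m}(z^2-m^2)^\nu\le1_{z>0}\,z^{2\nu}.$$
By (10), they give
$$T_m^*ST_m\le\tilde S\le T_0^*ST_0 .$$
The logarithm is operator monotone, so
$$\Lambda_\epsilon(T_m)\le\log(\tilde S+\epsilon)-\log(S+\epsilon)\le\Lambda_\epsilon(T_0). \tag{15}$$
By Proposition 6(a), the middle term has norm at most $Cm$, uniformly in $\epsilon$ and $h$. The same bound therefore holds on all of $\mathcal K$.

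For a bounded, positive, injective $Y$, a vector $x$ lies in $D(\log Y)$ exactly when $\log(Y+\epsilon)x$ stays bounded as $\epsilon\to0$. Thus $D(\log\tilde S)=D(\log S)$, and $\Lambda=\log\tilde S-\log S$ has norm at most $Cm$.

Conjugating by $\Pi$ gives the same statement for $1-\tilde S$ and $1-S$. Hence $\tilde A=\log\tilde S-\log(1-\tilde S)$ has domain $D(A)$ and equals $A+\Lambda-\Pi\Lambda\Pi$.

Finally, $A_m=G^{-1/2}\tilde AG^{1/2}$. By Lemma 4, $D(A_m)=D(A)$, and
$$A_m-A=G^{-1/2}[A,G^{1/2}]+G^{-1/2}(\Lambda-\Pi\Lambda\Pi)G^{1/2} \tag{16}$$
has norm at most $Cm$.

**The formula in (b).** Fix $h$. By Lemmas 4 and 8(b), $T_c=e^{c\partial}W$ with $W\in C^2(A)$ and $W\equiv1$. Hence $[A,W]\equiv0$. Proposition 6(b) and (12) give
$$\Lambda(T_c)\equiv(1-S)e^{-c\partial}[A,e^{c\partial}]=-\pi c\,\Xi,\qquad\Xi:=(1-S)(1+\partial^2).$$

For $0<c<m$ there is a constant $\beta=\beta(c,m,\nu)\ge0$ such that
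$$(z^2-m^2)^\nu\le(z-c)^{2\nu}\big(1+\beta\varphi(z-c)\big)\qquad(z>m).$$
Indeed, the ratio of the two powers is bounded for $z>m$ and is $1+O(1/z)$ at infinity. With $X$ as in Lemma 8(c), it follows that
$$\tilde S\le T_c^*(S+\beta S^{1/2}XS^{1/2})T_c .$$

By (15) and Proposition 6(c), $\Lambda(T_m)\le\Lambda\le\Lambda(T_c)+\mathcal C$ with $\mathcal C$ compact. In the Calkin algebra this reads $-\pi m\,\Xi\le\Lambda\le-\pi c\,\Xi$. Letting $c\uparrow m$ gives $\Lambda\equiv-\pi m\,\Xi$.

Since $\Pi F(z)=F(-z)$, the operator $\Pi$ commutes with $\partial^2$. So (3) and (16) give
$$A_m-A\equiv\Lambda-\Pi\Lambda\Pi\equiv\pi m(2S-1)(1+\partial^2). \tag{17}$$
Here $2S-1=\tanh(A/2)$. Moreover
$$\partial^2(a,b)=\big((4uZ^2+2Z)a,\ (4uZ^2+6Z)b\big).$$
As $Z$ is compact, (11) shows that $1+\partial^2\equiv M\oplus M=1-r^2$.

**The essential norm.** Differentiating $(e^{c\partial})^*e^{c\partial}\equiv1$ at $c=0$ gives $\partial^*\equiv-\partial$. Since $\|\partial\|\le1$, we have $0\le1+\partial^2\le1$ in the Calkin algebra. So the essential norm of (17) is at most $\pi m$.

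For the converse, take $F\in\mathcal E$ and $F_n=n^{-\nu}F(\cdot-n)$. By (10), $F_n\to0$ weakly, and
$$(1-S)F_n\to0,\qquad\|F_n\|_{[\nu]}\to\|F\|_{[0]},\qquad\|\partial^2F_n\|_{[\nu]}\to\|\partial^2F\|_{[0]}.$$
The ratio $\|\partial^2F\|_{[0]}/\|F\|_{[0]}$ is as small as we like if $F$ is the transform of a function supported close to $0$. So the essential norm is $\pi m$. This completes (b) and gives the lower bound in (a).

**Part (c).** This follows from (a) and Duhamel's formula, since $\|e^{itA_m}\|\le\|G^{1/2}\|\|G^{-1/2}\|$.

**Part (d).** The operator $A_m-A$ anticommutes with $\Pi$, so it is off-diagonal. On $\mathcal K^h$ it is self-adjoint modulo compacts by (17), and it is not compact. Hence neither of its two blocks vanishes.

The block from $f$ to $g$ is bounded from $H^{-1/2}$ to $H^{1/2}$, so it is compact on the corresponding subspace of $L^2(B)$. A nonzero multiplication operator there is never compact. Adding back $\pi(1-r^2)$ proves (d). ∎

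## 6. Proofs of Theorems 2 and 3

We use two known inequalities for bounded operators, from [PS, Lemma 4.1] and [AY1] respectively:
$$\|Y_1^{1/2}-Y_2^{1/2}\|_{\rm HS}^2\le\|Y_1-Y_2\|_{\rm tr}\quad(Y_1,Y_2\ge0),\qquad\big\||X_1|-|X_2|\big\|_{\rm HS}\le\sqrt2\,\|X_1-X_2\|_{\rm HS}.$$

**Proof of Theorem 2.** If $X=S'^{1/2}-S^{1/2}$ is Hilbert–Schmidt, then (2) holds with $Y=X^2$. So $\kappa\le2\|X\|_{\rm HS}^2$.

Conversely, (2) says that $S'=|S^{1/2}+X|^2+Y-X^*X$. Comparing both $S'^{1/2}$ and $S^{1/2}$ with $|S^{1/2}+X|$ gives
$$\|S'^{1/2}-S^{1/2}\|_{\rm HS}\le\big(\|Y\|_{\rm tr}+\|X\|_{\rm HS}^2\big)^{1/2}+\sqrt2\,\|X\|_{\rm HS}.$$
Since $(1+\sqrt2)^2<6$, the two-sided bound follows. The Criterion then gives the equivalence. ∎

For the sharp rate we need an estimate at low momenta.

**Lemma 9.** *For $x=(f,g)\in\mathcal K$ and $|p|\le1$, we have $|\hat f(p)|+|\hat g(p)|\le C\|S^{1/4}x\|$.*

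*Proof.* Let $\|x\|=1$ and $\epsilon=\|S^{1/2}x\|\le1$. Define an entire function with values in $L^2(\mathbb S^{d-1})$ by
$$\Phi(z)(n)=\hat f(zn)+z\hat g(zn).$$
It is bounded by $C_R$ for $|z|\le R$, and $\int_0^\infty\|\Phi\|^2z^{d-2}dz=\epsilon^2$. So $\Psi(z)=\int_0^z\Phi(\zeta)\zeta^{d-2}d\zeta$ is bounded by $C_R$ on that disc and by $C_R\epsilon$ on $[0,R]$.

Fix $R$ so large that, in the disc slit along $[0,R]$, the slit has harmonic measure at least $3/4$ at all points with $|z|\le3$. This is possible by scaling, since the tip is a regular boundary point. The two-constants theorem gives $\|\Psi\|\le C\epsilon^{3/4}$ for $|z|\le3$. Cauchy's estimate then gives $\|\Phi\|\le C\epsilon^{3/4}$ for $|z|=2$.

The combinations $\Phi(z)(n)\pm\Phi(-z)(-n)$ equal $2\hat f(zn)$ and $2z\hat g(zn)$. By the maximum principle, $\hat f$ and $\hat g$ have $L^2$ norms at most $C\epsilon^{3/4}$ on the unit ball. Their derivatives of each order are bounded there independently of $x$. So Sobolev interpolation bounds their suprema by $C\epsilon^{2/3}$. For general $x$ this gives
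$$|\hat f(p)|+|\hat g(p)|\le C\|S^{1/2}x\|^{2/3}\|x\|^{1/3}.$$

Apply this to the spectral components $x_j$ of $x$ with $2^{-j-1}<S\le2^{-j}$, and sum. We obtain the bound $C\sum_j2^{-j/3}\|x_j\|\le C\|S^{1/4}x\|$. ∎

**Proof of Theorem 3.** (a) By (4), $G-1$ is block diagonal, negative on the $f$ component and positive on the $g$ component. For fixed $m$, (4) and (6) give
$$\langle x,|G-1|x\rangle\asymp\|x\|_{(-1)}^2 .$$
On a ball, the Sobolev embedding that loses one derivative has singular values $\asymp n^{-1/d}$ ([ET, §3.3], and duality). The min–max principle gives $s_n(G-1)\asymp n^{-2/d}$.

By (3), $S_m-S=(G^{-1}-1)(S-\frac12)$. Also
$$(\delta_m-\zeta)^{-1}-(\delta_0-\zeta)^{-1}=(1-(1+\zeta)S_m)^{-1}(S_m-S)(1-(1+\zeta)S)^{-1}.$$
So the resolvent bounds in both (a) and (b) follow from those for $G-1$.

(b) Split the form $S'-S=V_m^*V_m-V_0^*V_0$ into the contributions of $|p|>1$ and $|p|\le1$.

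*High momenta.* Let $X_1=1_{|p|>1}(V_m-V_0)$. This contribution equals
$$S^{1/2}U^*X_1+X_1^*US^{1/2}+X_1^*X_1 .$$
By (5) and $|\omega_m^{\pm1/2}-\omega_0^{\pm1/2}|\le m^2|p|^{\pm1/2-2}$,
$$\|X_1\|_{\rm HS}^2\le Cm^4\int_{|p|>1}|p|^{-4}dp\le C\eta^2\qquad(d\le3).$$

*Low momenta.* This contribution is half the integral (4), restricted to $|p|\le1$. By Lemma 9 it equals $S^{1/4}Y_0S^{1/4}$, where $Y_0=Y_0^*$ is an integral of rank-one operators with $\|Y_0\|_{\rm tr}\le C\eta$.

On Hilbert–Schmidt operators, left and right multiplication by $S^{1/4}$ are commuting positive injective operators $\mathsf l$ and $\mathsf r$. Put $X_2=\mathsf l\mathsf r(\mathsf l^2+\mathsf r^2)^{-1}Y_0$. Then $X_2=X_2^*$, $\|X_2\|_{\rm HS}\le C\eta$, and
$$S^{1/4}Y_0S^{1/4}=S^{1/2}X_2+X_2S^{1/2}.$$

Thus (2) holds with $X=U^*X_1+X_2$ and $Y=X_1^*X_1$, so $\kappa\le C\eta^2$. Theorem 2 gives
$$\|G-1\|\le\|G-1\|_{\rm HS}=2\|S'-S\|_{\rm HS}\le C\|S'^{1/2}-S^{1/2}\|_{\rm HS}\le C\eta .$$

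For the lower bound, test (4) on $(f,0)$ with a fixed nonzero $f\ge0$. Then $|\hat f|\ge c>0$ for $|p|\le1$, so $\|G-1\|\ge c\eta$. ∎
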